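# Narrow ends of Schreier graphs and virtual fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azuelos proved that a finitely generated subgroup whose Schreier graph is narrow and has at least two ends is a virtual fiber subgroup if and only if it has infinitely many double cosets. We remove the hypothesis on ends, answering her question, and show that the result fails just above linear growth. For subgroups that have bounded packing or are separable, we obtain the same conclusion under much weaker hypotheses than narrowness. We also prove a local version, in which a single narrow end detects a virtual ascending HNN extension, and we show that narrow ends are periodic when the ambient group is finitely presented.

## 1. Introduction

Unless stated otherwise, $H\le G$ are finitely generated groups and $[G:H]=\infty$. Let $X=H\backslash G$ be the Schreier graph for a finite symmetric generating set $S$. Write $o=H$ for its base point and $X_r$ for the ball of radius $r$ about $o$. Double cosets of $H$ correspond to $H$-orbits in $X$. Consider four conditions.

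1. $H$ is a *virtual fiber subgroup*: there are finite-index subgroups $K\le H$ and $L\le G$ with $K\trianglelefteq L$ and $L/K\cong\mathbb Z$.
2. $H$ is separable.
3. $H$ has *bounded packing*: for each $R$ there is $m$ such that, among any $m$ distinct left cosets of $H$, two are at distance greater than $R$.
4. $H$ has infinitely many double cosets.

The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ always hold. The middle one is due to Yang [Y]; for the others see [A, Remark 1.2].

### Previous results

An infinite connected locally finite graph is *narrow* if, for every $\mu\ge1$, there is a bound on the number of pairwise disjoint infinite $\mu$-coarsely connected sets of vertices. Graphs of linear growth are narrow. The best previous converse that I know is the following.

**Theorem (Azuelos [A, Theorem 1.1]).** *If $X$ is narrow and has at least two ends, then (1)–(4) are equivalent.*

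Earlier theorems of Houghton [H] and Kropholler–Roller [KR] treat two-ended pairs in which $H$ has infinite index in its normaliser or commensurator. Azuelos asks whether her theorem can fail when $X$ has one end [A, Question 1.7]. Her proof uses Sageev's cube complex, which requires at least two ends. Recent structure results on Schreier graphs concern special classes, such as branch groups and direct products [MNZ] or context-free graphs [BDPR].

### New results

For $F\subseteq X$ put $\partial F=\{(x,s)\in F\times S: xs\notin F\}$. Define the *width function*
$$w(r)=\min\{|\partial F| : X_r\subseteq F\subseteq X,\ F\text{ finite}\}\le |S|\,|X_r|.$$
The graph $X$ is narrow exactly when $w$ is bounded (Lemma 2.1).

Call a subset $A\subseteq X$ *narrow* if there is $C$ such that every finite subset of $A$ lies in a finite set $F\subseteq A$ with $|\partial F|\le C$. We say that $X$ *has a narrow end* if it has an infinite narrow subset. This places no condition on the rest of $X$.

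**Theorem A.** *$H$ is a virtual fiber subgroup in each of the following cases.*

- **(a)** *$H$ has infinitely many double cosets and $X$ is narrow.*
- **(b)** *$H$ has bounded packing, $X$ has at least two ends, and $\liminf_r w(r)^{1/r}=1$. The last condition holds whenever $X$ has subexponential growth.*
- **(c)** *$H$ is separable, and either $|X_r|=o(r^2)$ or $X$ has a narrow end.*

By (a), **conditions (1)–(4) are equivalent for every narrow Schreier graph**, which answers Azuelos's question. Part (b) extends the main implication of her theorem, $(3)\Rightarrow(1)$, from bounded width to subexponential width.

Part (a) has the following local version.

**Theorem B.** *The following are equivalent.*

- **(i)** *Some narrow subset of $X$ meets infinitely many $H$-orbits.*
- **(ii)** *There are a finite-index subgroup $K\le H$ and $t\in G$ such that $tKt^{-1}\le K$ and $\langle K,t\rangle$ has finite index in $G$.*

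*These conditions hold whenever $H$ has bounded packing and $X$ has a narrow end.*

In (ii), no positive power of $t$ lies in $K$. Otherwise $t$ would normalise $K$, and $K$ would have finite index in $G$. So $\langle K,t\rangle$ is an ascending HNN extension of $K$.

Azuelos used Houghton's groups to produce narrow Schreier graphs with finitely many double cosets. The Houghton group on $n$ rays consists of the permutations of $\{1,\dots,n\}\times\mathbb N$ that are eventually a translation on each ray. When $G$ is finitely presented, these groups virtually contain every example.

**Theorem C.** *Suppose $G$ is finitely presented and $A\subseteq X$ is infinite and narrow. Then a cofinite subset of $A$ can be identified with $D\times\mathbb N$, with $D$ finite, so that each $g\in G$ satisfies*
$$(d,n)g=(\sigma_g(d),\,n+a_g(d))\quad\text{for all large }n,$$
*for some $\sigma_g\in\operatorname{Sym}(D)$ and $a_g:D\to\mathbb Z$. If $X$ is narrow, then it has linear growth, and a finite-index subgroup of $G$ acts on $X$ through a subgroup of a Houghton group.*

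Finally, Theorem A(a) is optimal for both width and growth.

**Theorem D.** *Let $\psi(r)\to\infty$. There is a finitely generated pair $H\le G$ such that $w(r)\le\psi(r)$ and $|X_r|\le r\psi(r)$ for all large $r$, the graph $X$ has infinitely many ends, and $H$ satisfies (4) but not (3).*

The trivial subgroup of a nonabelian free group shows that (b) fails at exponential width. The trivial subgroup of $\mathbb Z^2$ shows that (b) needs the hypothesis on ends, and that $o(r^2)$ cannot be replaced by $O(r^2)$ in (c). I do not know whether bounded packing and $|X_r|=o(r^2)$ suffice when $X$ has one end.

## 2. Narrow sets

Actions are on the right. We regard $S$ as an alphabet with a fixed-point-free involution $s\mapsto s^{-1}$. Any $G$-set $Y$ is a graph, with an *arc* $(y,s)$ from the tail $y$ to the head $ys$. Boundaries and narrow subsets are defined as in $X$.

A *cover* is a $G$-map between transitive $G$-sets. Its *degree* is the common cardinality of its fibres.

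We write $U\Subset U'$ if $U'$ contains $U$ and all neighbours of $U$. This is equivalent to $(U')^c\Subset U^c$.

Reading a word for $g$ one letter at a time gives
$$|\{y\in F: yg\notin F\}|\le |g|\,|\partial F|. \tag{2.1}$$

The following facts are immediate from the definition.

- Narrow sets have finite boundary.
- Finite sets are narrow, and so are finite unions of narrow sets.
- A subset of a narrow set is narrow if it has finite boundary.
- The preimage of a narrow set under a cover of finite degree is narrow.

**Lemma 2.1.** *The graph $X$ is narrow in the sense of [A] if and only if $w$ is bounded, that is, if and only if $X$ is a narrow subset of itself.*

*Proof.* Suppose $w\le C$. Given $n$ disjoint infinite $\mu$-coarsely connected sets, choose a finite $F$ meeting all of them with $|\partial F|\le C$. Each of the sets contains a point $y\in F$ with $yg\notin F$ for some $|g|\le\mu$. By (2.1), $n\le C\sum_{|g|\le\mu}|g|$.

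Conversely, suppose $X$ does not contain $L+1$ disjoint rays, and fix $r$. By König's lemma, there is $R>r$ for which there are no $L+1$ disjoint paths from $X_r$ to the sphere of radius $R$. By Menger's theorem, a set $Z$ of at most $L$ vertices meets all such paths. Let $F$ be the union of $Z$ and the components of $X\setminus Z$ that meet $X_r$. Then $F$ is finite and $\partial F\subseteq Z\times S$. So $w(r)\le L|S|$. ∎

The next two lemmas are local forms of observations in [A, §§3–4].

**Lemma 2.2.** *Let $A$ be narrow and let $Q\le G$ be finitely generated. All but finitely many of the $Q$-orbits that meet $A$ are finite and contained in $A$.*

*Proof.* Take $n$ exceptional orbits and a finite $F\subseteq A$ meeting all of them, with $|\partial F|\le C$. None of these orbits is contained in $F$. So each contains a point $y\in F$ with $yq\notin F$ for some $q$ in a fixed finite symmetric generating set of $Q$. Now (2.1) bounds $n$. ∎

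Let $\pi:Y\to Z$ be a cover and let $F\subseteq Y$ be finite. Put
$$f(z)=|F\cap\pi^{-1}(z)|,\qquad F_j=\{z:f(z)\ge j\}\quad(j\ge1).$$
For each arc $(z,s)$,
$$|\{j:(z,s)\in\partial F_j\}|=\max\{f(z)-f(zs),0\}\le|\{y\in\pi^{-1}(z):(y,s)\in\partial F\}|. \tag{2.2}$$
Summing over arcs gives $\sum_j|\partial F_j|\le|\partial F|$.

**Lemma 2.3.** *Let $\pi:Y\to Z$ be a cover with $Z$ infinite, and let $A\subseteq Y$ be narrow. Then $\pi(A)$ is narrow, and $A$ meets each fibre in a finite set.*

*Proof.* For finite $F\subseteq A$ we have $\pi(F)=F_1$, so $|\partial\pi(F)|\le|\partial F|$. Since $Z$ is infinite and connected, every nonempty $F_j$ has nonempty boundary. Hence $\max f\le|\partial F|$. Now exhaust $A$ by finite sets with bounded boundary. ∎

We will also use the set
$$P=\{g\in G: \text{the orbit } ogH\text{ is finite}\}.$$
It contains $H$ and satisfies $HPH=P$. It is closed under products: if $HgH=\bigcup_i Hg_i$ and $Hg'H=\bigcup_j Hg'_j$, then $Hgg'H\subseteq\bigcup_{i,j}Hg_ig'_j$.

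For $g\in G$, let
$$Y_g=\{(ou,ogu):u\in G\}\subseteq X\times X.$$
The two projections $\alpha_g,\beta_g:Y_g\to X$ are covers, of degrees $|ogH|$ and $|og^{-1}H|$ respectively.

## 3. Minimum cuts: proof of Theorem A(a)

The main difficulty in the one-ended case is to find an element of $G$ with an infinite orbit on $X$. We find one by showing that membership of an arc in a minimum cut is preserved, in both directions, by finite covers.

Let $Y$ be an infinite transitive narrow $G$-set. For finite $E\subseteq Y$, put
$$c(E)=\min\{|\partial F|:E\subseteq F,\ F\text{ finite}\}.$$
This function is monotone and bounded. Let $\kappa(Y)\ge1$ be its maximum, and call $E$ *large* if $c(E)=\kappa(Y)$.

For large $E$, a finite set $F\supseteq E$ is *$E$-tight* if $|\partial F|=\kappa(Y)$. Every finite set lies in an $E$-tight set. Define
$$\operatorname{Crit}_E(Y)=\bigcup_{F\ E\text{-tight}}\partial F .$$

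**Lemma 3.1.** *Let $E$ be large.*

1. *The set $\operatorname{Crit}_E(Y)$ is infinite and contains no directed cycle.*
2. *Replacing $E$ by another large set changes $\operatorname{Crit}_E(Y)$ by finitely many arcs.*
3. *If $\pi:\widetilde Y\to Y$ is a cover of finite degree $d$, then $\kappa(\widetilde Y)=d\kappa(Y)$, the set $\pi^{-1}E$ is large, and*
$$\operatorname{Crit}_{\pi^{-1}E}(\widetilde Y)=\pi^{-1}\operatorname{Crit}_E(Y).$$

*Proof.* We use the standard submodularity identity
$$|\partial F|+|\partial F'|=|\partial(F\cup F')|+|\partial(F\cap F')|+e,$$
where $e$ counts the arcs, in either direction, between $F\setminus F'$ and $F'\setminus F$. If $F$ and $F'$ are $E$-tight, both boundary terms on the right are at least $\kappa(Y)$. So $F\cup F'$ is $E$-tight and $e=0$.

(1) Tight sets contain arbitrarily large balls and have nonempty boundary, so $\operatorname{Crit}_E(Y)$ is infinite. Suppose it contains a directed cycle. One arc of the cycle leaves a tight set $F$, so another arc enters $F$. This second arc leaves some tight set $F'$. It therefore goes from $F'\setminus F$ to $F\setminus F'$, contradicting $e=0$.

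(2) It suffices to compare large sets $E\subseteq E'$. Clearly $\operatorname{Crit}_{E'}\subseteq\operatorname{Crit}_E$. Fix an $E'$-tight set $F'$. If $F$ is $E$-tight, then $F\cup F'$ is $E'$-tight, and its boundary contains every arc of $\partial F$ whose head is outside $F'$. So every arc of $\operatorname{Crit}_E\setminus\operatorname{Crit}_{E'}$ has its head in the finite set $F'$.

(3) Let $F\supseteq\pi^{-1}E$ be finite. The sets $F_1,\dots,F_d$ of (2.2) all contain $E$, so
$$d\kappa(Y)\le\sum_{j=1}^d|\partial F_j|\le|\partial F|. \tag{3.1}$$
Equality holds when $F$ is the preimage of an $E$-tight set, and these preimages exhaust $\widetilde Y$. This proves the first two assertions and the inclusion $\supseteq$.

Conversely, if $F$ is $\pi^{-1}E$-tight, then equality holds throughout (3.1). Thus every $F_j$ is $E$-tight, and (2.2) is an equality for every arc. Each arc of $\partial F$ therefore projects into some $\partial F_j$. ∎

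**Proposition 3.2.** *Let $H$ be any infinite-index subgroup of the finitely generated group $G$. Suppose $X$ is narrow and contains infinitely many finite $H$-orbits. Then there are a finite-index subgroup $G'\le G$ and a nonzero homomorphism $\varphi:G'\to\mathbb Z$ such that $H\cap G'$ is a finite-index subgroup of $\ker\varphi$. If $H$ is finitely generated, it is a virtual fiber subgroup.*

*Proof.* **Step 1: reduction to $P=G$.** Let $g\in P$. Then $\alpha_g$ has finite degree, so $Y_g$ is narrow. By Lemma 2.3, $\beta_g$ has finite degree, so $g^{-1}\in P$. Thus $P$ is a subgroup.

The set $oP$ is infinite and is a fibre of $X\to P\backslash G$. By Lemma 2.3, $P$ has finite index in $G$. By (2.1), $oP$ is narrow as a $P$-set. We may therefore replace $G$ by $P$. Now all $H$-orbits are finite.

Let $\Gamma$ be the graph with vertex set $X$ whose edges are the pairs in $\bigcup_{s\in S}Y_s$. It is locally finite, and $G$ acts on it transitively by automorphisms. It is connected, because $o,\ os_n,\ os_{n-1}s_n,\ \dots,\ os_1\cdots s_n$ is a path in $\Gamma$.

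**Step 2: some $t\in G$ has an infinite orbit.** Fix a large set $E\subseteq X$. By Lemma 3.1(1), there is $s_0\in S$ for which
$$W=\{x:(x,s_0)\in\operatorname{Crit}_E(X)\}$$
is infinite. Apply Lemma 3.1(3) to both projections of $Y_s$, and then apply Lemma 3.1(2) to $Y_s$. This shows that $\alpha_s^{-1}W$ and $\beta_s^{-1}W$ differ by a finite set, for each $s\in S$. In other words, only finitely many edges of $\Gamma$ join $W$ to $W^c$.

Suppose $W^c$ is finite. By Lemma 3.1(1), every finite $\langle s_0\rangle$-orbit meets $W^c$. Since $X$ is infinite, $s_0$ has an infinite orbit.

Suppose $W^c$ is infinite. We use a classical argument from the theory of ends. Let $D$ be a finite $\Gamma$-connected set containing the endpoints of all edges between $W$ and $W^c$. By transitivity and local finiteness, there is $g$ with $Dg\subseteq W\setminus D$. The set $W^c\cup D$ is $\Gamma$-connected and misses $Dg$, so it lies in $W^cg$ or in $Wg$. Hence
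$$Wg\subsetneq W\quad\text{or}\quad W^cg\subsetneq W.$$
Symmetrically, there is $g'$ with
$$W^cg'\subsetneq W^c\quad\text{or}\quad Wg'\subsetneq W^c.$$
So one of $g$, $g'$, $g'g$ maps a set properly into itself. That element has an infinite orbit.

**Step 3: the homomorphism.** Since $t$ is an automorphism of the connected locally finite graph $\Gamma$ and has one infinite orbit, all its orbits are infinite. By Lemma 2.2 there are finitely many of them. Choose representatives $y_1,\dots,y_N$ and put
$$B=\{y_it^n:1\le i\le N,\ n\ge0\}.$$
The group $\langle t\rangle$ has finitely many orbits of edges of $\Gamma$, so $B$ has finite boundary in $\Gamma$.

Choose a finite $\Gamma$-connected set containing $y_1,\dots,y_N$ and $y_1t$. Its translates by $t^n$ and $t^{n+1}$ overlap, and these translates leave every finite set as $|n|\to\infty$. Hence a set with finite $\Gamma$-boundary contains all or none of the points $y_it^n$ with $n\gg0$, and likewise with $n\ll0$.

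It follows that each $Bg$ differs by a finite set from $B$ or from $B^c$. So $G'=\{g:|B\triangle Bg|<\infty\}$ has index at most two in $G$ and contains $t$. Consider the transfer homomorphism (see [C, §4.H])
$$\varphi:G'\to\mathbb Z,\qquad \varphi(g)=\sum_{x\in X}\bigl(1_B(x)-1_{Bg}(x)\bigr).$$
We have $\varphi(t)=N$. An element $h\in H\cap G'$ has only finite orbits, and summing over each orbit gives $\varphi(h)=0$.

If $k,k'\in\ker\varphi$ and $okt^n=ok'$, then $kt^nk'^{-1}\in H\cap G'$, so $n=0$. Thus $o\cdot\ker\varphi$ meets each $\langle t\rangle$-orbit at most once. Hence $[\ker\varphi:H\cap G']\le N$.

If $H$ is finitely generated, so is $\ker\varphi$. Let $K$ be the intersection of the finitely many subgroups of $\ker\varphi$ of index at most $N$. Then $K$ is normal in $G'$ and has finite index in $H$. The group $\langle K,t\rangle$ has finite index in $G$, and $\langle K,t\rangle/K\cong\mathbb Z$. ∎

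**Proof of Theorem A(a).** By Lemma 2.2, only finitely many $H$-orbits are infinite. So infinitely many are finite, and Proposition 3.2 applies. ∎

## 4. Halfspaces: proof of Theorem A(b)

We now work in the Cayley graph of $G$, on which $G$ acts by left multiplication. For $K\le G$, a *$K$-halfspace* is the preimage $\Omega\subseteq G$ of a subset of $K\backslash G$ that is infinite, has infinite complement and has finite boundary.

Given such an $\Omega$, define the *depth*
$$\lambda(g)=d(g\Omega,\Omega^c).$$
It is constant on each double coset $KgK$. Looking at the second vertex of a shortest path from $g\Omega$ to $\Omega^c$ shows that
$$g\Omega\Subset g'\Omega\subseteq\Omega\quad\Longrightarrow\quad\lambda(g)>\lambda(g'). \tag{4.1}$$
If $t\Omega\Subset\Omega$, then also $t^{-1}\Omega^c\Subset\Omega^c$. By (4.1), applied to $\Omega$ and to $\Omega^c$, we then have
$$\bigcap_{n\ge0}t^n\Omega=\varnothing,\qquad\bigcup_{n\ge0}t^{-n}\Omega=G. \tag{4.2}$$

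The next lemma is a direct form of known finite-dimensionality and skewering results for cube complexes [S, HW, CS].

**Lemma 4.1.** *Let $K$ be finitely generated with bounded packing, and let $\Omega$ be a $K$-halfspace.*

1. *There is $m$ such that any $m$ distinct left cosets of $K$ include two, $gK$ and $g'K$, with $C\Subset (C')^c$ for some $C\in\{g\Omega,g\Omega^c\}$ and $C'\in\{g'\Omega,g'\Omega^c\}$.*
2. *There is $t\in G$ with $t\Omega\Subset\Omega$.*

*Proof.* (1) For large $R$, the $R$-neighbourhood $N$ of $K$ is connected and contains both endpoints of every arc of $\partial\Omega$. By bounded packing, any sufficiently large family of cosets includes two with $gN\cap g'N=\varnothing$.

The connected set $g'N$ then lies on one side of the partition $\{g\Omega,g\Omega^c\}$. Let $C$ be the other side. Similarly, let $C'\in\{g'\Omega,g'\Omega^c\}$ be the side that misses $gN$.

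An arc leaving $C$ has both endpoints in $gN$, so neither endpoint lies in $C'$. The same holds with $C$ and $C'$ exchanged. Thus no arc leaves $C\cap C'$, which is therefore empty, and no arc joins $C$ to $C'$.

(2) Let $A$ be the image of $\Omega$ in $K\backslash G$. By a theorem of Brailovsky, Pasechnik and Praeger [BPP], if $|A\triangle Au|$ is bounded over $u\in G$, then $A$ differs from an invariant set by a finite set. That is impossible here. Since $|Au\setminus A|=|A\setminus Au^{-1}|$, there is $u$ with $|A\setminus Au^{-1}|\ge m$.

Each point $Kg^{-1}$ of $A\setminus Au^{-1}$ satisfies $1\in g\Omega$ and $u\notin g\Omega$. Apply (1) to the corresponding cosets $gK$. Both $g\Omega\cap g'\Omega$ and $g\Omega^c\cap g'\Omega^c$ are nonempty, so $g\Omega\Subset g'\Omega$ or $g'\Omega\Subset g\Omega$. ∎

Say that $\Omega$ *branches* if it contains two disjoint left translates of itself.

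**Lemma 4.2.** *If $K\le H$ has finite index and some $K$-halfspace branches, then $\liminf_r w(r)^{1/r}>1$.*

*Proof.* Let $g_1\Omega,g_2\Omega\subseteq\Omega$ be disjoint, with $|g_1|,|g_2|\le\ell$. Fix $n$. As $j\ge0$ varies and $v$ runs over the $2^n$ positive words of length $n$ in $g_1,g_2$, the sets $g_1^jg_2v\Omega$ are pairwise disjoint. So the points
$$Kv^{-1}g_2^{-1}g_1^{-j}\in K\backslash G$$
are all distinct.

Let $F\supseteq X_{\ell(n+1)}$ be finite, with preimage $\widetilde F$ in $K\backslash G$. For each $v$, the sequence above starts in $\widetilde F$ at $j=0$ and eventually leaves it. By (2.1),
$$2^n\le\ell\,|\partial\widetilde F|=\ell\,[H:K]\,|\partial F|.$$
Since $w$ is nondecreasing, the lemma follows. ∎

**Lemma 4.3.** *Let $K$ and $\Omega$ be as in Lemma 4.1, and suppose that neither $\Omega$ nor $\Omega^c$ branches. Then any $t$ with $t\Omega\Subset\Omega$ normalises a finite-index subgroup of $K$.*

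*Proof.* Fix $n\ge1$. The sets $kt^n\Omega$, for $k\in K$, lie in $\Omega$ and have the same depth. No two of them are disjoint, since $\Omega$ does not branch. No two cover $G$. By (4.1), no two are related by $\Subset$.

This excludes all four possibilities in Lemma 4.1(1), so $Kt^nK$ contains fewer than $m$ left cosets of $K$. Equivalently, $[K:K\cap t^nKt^{-n}]<m$. The same argument with $\Omega^c$ and $t^{-1}$ handles negative $n$.

A finitely generated group has only finitely many subgroups of index less than $m$. So $\bigcap_{n\in\mathbb Z}t^nKt^{-n}$ has finite index in $K$. ∎

**Proof of Theorem A(b).** Finite-index subgroups of $H$ are finitely generated and have bounded packing. By Lemma 4.2, none of their halfspaces branches.

Since $X$ has at least two ends, there is an $H$-halfspace $\Omega$. By Lemmas 4.1 and 4.3, some $t$ with $t\Omega\Subset\Omega$ normalises a finite-index subgroup $K\le H$. No nonzero power of $t$ preserves $\Omega$, so $\langle K,t\rangle/K\cong\mathbb Z$.

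Put $\Sigma=\Omega\setminus t\Omega$. Left multiplication by $t$ induces an automorphism of $K\backslash G$. Hence each $t^i\Sigma$ is $K$-invariant, and its image in $K\backslash G$ has finite boundary. By (4.2), the sets $t^i\Sigma$, for $i\in\mathbb Z$, partition $G$. If $\Sigma$ has finite image in $K\backslash G$, then $\langle K,t\rangle$ has finite index in $G$, and we are done.

Otherwise $\Sigma$ is a $K$-halfspace. We show that it branches, which is a contradiction. By Lemmas 4.1 and 4.3, some $g$ with $g\Sigma\Subset\Sigma$ normalises a finite-index subgroup $K'\le K$. Pass to images in $K'\backslash G$, where $g$ acts by a graph automorphism.

There $\Sigma^c$ has finite boundary, so it has a finite number $b$ of components. Each $g^{-n}\Sigma^c$ also has $b$ components. By (4.2), for large $n$ the set $g^{-n}\Sigma^c$ contains no endpoint of the finitely many boundary arcs of $t\Sigma,\dots,t^{b+2}\Sigma$. Each of its components then meets at most one of these $b+2$ disjoint sets. So two of them lie in $g^{-n}\Sigma$. Translating by $g^n$ shows that $\Sigma$ branches. ∎

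## 5. One narrow end: proof of Theorem B

### (i) implies (ii)

If $X$ is narrow, apply Theorem A(a). So assume that $X$ is not narrow. Let $A$ be a narrow set meeting infinitely many $H$-orbits. We may assume $o\in A$. The complement of $A$ is infinite, so $\Omega=\{u:ou\in A\}$ is an $H$-halfspace containing $1$. Put
$$M=\{g\in P:g\Omega\Subset\Omega\}.$$
Then $MM\subseteq M$, $HMH=M$ and $oM\subseteq A$.

**Step 1: $M$ is nonempty.** Choose $r$ so that $X_r$ contains the tails of all arcs of $\partial A$. The set $U=A^c\cup X_r$ is connected and has finite boundary. It is not narrow, since $X=A\cup U$.

By Lemma 2.2, there is a finite orbit $O=ogH$ contained in $A\setminus X_{2r}$. Every path from $A$ to $A^c$ meets $X_r$, so $d(O,U)>r$.

The set
$$A'=og\Omega=\beta_g(\alpha_g^{-1}A)$$
is narrow, because $\alpha_g$ has finite degree and Lemma 2.3 applies to $\beta_g$.

Let $(ogu,s)\in\partial A'$, with $u\in\Omega$. Then $us\notin\Omega$, so $ou\in X_r$. Write $u=hu'$ with $h\in H$ and $|u'|\le r$. Then $ogu=(ogh)u'$ is within distance $r$ of $O$. Thus no arc of $\partial A'$ has its tail in $U$.

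If $A'$ met the connected set $U$, it would therefore contain $U$, and $U$ would be narrow. Hence $A'\subseteq A\setminus X_r\Subset A$. This gives $g\Omega\Subset\Omega$, so $g\in M$.

**Step 2: the $H$-orbits in $oM$ have bounded size.** Fix $t\in M$. The depth $\lambda$ descends to an $H$-invariant function on $oM$. By (4.1), $\lambda(yt)>\lambda(y)$ for all $y\in oM$.

So each point of $oM$ has an infinite $\langle t\rangle$-orbit. By Lemma 2.2, $oM$ meets only finitely many $\langle t\rangle$-orbits, say $N$. Distinct points of $oM$ in the same $\langle t\rangle$-orbit have different depths. Hence every $H$-orbit in $oM$ has at most $N$ points.

**Step 3: the HNN extension.** The stabiliser of $ot^n$ in $H$ has index at most $N$ for every $n\ge0$. Since $H$ is finitely generated,
$$K=\bigcap_{n\ge0}t^{-n}Ht^n$$
has finite index in $H$. Clearly $tKt^{-1}\le K$.

Let $L=\langle K,t\rangle$. The preimage of $A$ in $K\backslash G$ is narrow and contains the distinct points $Kt^n$, for $n\ge1$. All these points lie in one fibre of $K\backslash G\to L\backslash G$. By Lemma 2.3, $L\backslash G$ is finite.

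### (ii) implies (i)

Let $L=\langle K,t\rangle$. The points $Kt^j$, for $j\ge0$, are distinct and are fixed by $K$. So the sets $F_n=\{Kt^j:0\le j\le n\}$ have bounded boundary in $K\backslash L$. By (2.1), for each $\ell\in L$, the number of $y\in F_n$ with $y\ell\notin F_n$ is bounded independently of $n$.

Let $T\ni1$ be a right transversal of $L$ in $G$. For $u\in T$ and $s\in S$, write $us=\ell u'$ with $\ell\in L$ and $u'\in T$. Only finitely many $\ell$ occur, so the sets $F_nT$ have bounded boundary in $K\backslash G$.

Their union is narrow, and by Lemma 2.3 so is its image in $X$. This image contains the infinite set $\{ot^j:j\ge0\}$. Each of these points is fixed by $K$, so it has a finite $H$-orbit. Hence the image meets infinitely many $H$-orbits.

### The last assertion

Suppose $H$ has bounded packing and $A\ni o$ is infinite and narrow. If $A$ is cofinite, (i) follows from $(3)\Rightarrow(4)$. Otherwise its preimage $\Omega$ is an $H$-halfspace, and Lemma 4.1 gives $t$ with $t\Omega\Subset\Omega$. The points $ot^n$, for $n\ge0$, lie in $A$. By (4.1), they lie in distinct $H$-orbits. ∎

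## 6. Separable subgroups: proof of Theorem A(c)

**Suppose $X$ has a narrow end.** Separability implies bounded packing, so Theorem B provides $K$ and $t$. The subgroups $tKt^{-1}\le K$ are conjugate, so they have the same image in every finite quotient of $G$. Thus $t$ normalises the profinite closure $\overline K$. Since $H$ is separable, $K\le\overline K\le H$. The group $\langle\overline K,t\rangle$ has finite index in $G$, and its quotient by $\overline K$ is infinite cyclic.

**Suppose $|X_r|=o(r^2)$.** Let $\mu\ge1$ bound the lengths of a finite generating set of $H$. Let $L\ge H$ have finite index in $G$, and let $\rho$ be the largest distance from the base point in $L\backslash G$. Then $[G:L]\ge\rho$. By separability, we can choose $L$ with $\rho$ arbitrarily large.

Choose a right transversal $T$ of $L$ consisting of elements of length at most $\rho$. By Schreier's lemma, $L$ is generated by its elements of length at most $2\rho+1$.

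Suppose one such element $k$ is not in $P$. The infinite orbit $okH$ contains $\rho$ distinct points $y_1,\dots,y_\rho$ within distance $\mu\rho$ of $ok$. The points $y_iu$, for $u\in T$, are all distinct, because $y_iu$ projects to $Lu$. Therefore
$$|X_{(\mu+4)\rho}|\ge\rho\,[G:L]\ge\rho^2.$$
This is impossible for large $\rho$. So, for a suitable $L$, a symmetric generating set of $L$ lies in $P$, and hence $L\subseteq P$.

Replace $G$ by $L$. The growth hypothesis persists, and now $P=G$. Let $\Gamma$ be the connected, locally finite, vertex-transitive graph defined in the proof of Proposition 3.2. Choose a finite set $S'\supseteq S\cup\{1\}$ with $HS'=H(S\cup\{1\})H$. The ball of radius $1$ about $ou$ in $\Gamma$ is $oS'u$, so the ball of radius $r$ about $o$ is $o(S')^r$. For some constant $C$,
$$X_r\subseteq o(S')^r\subseteq X_{Cr}.$$

By Trofimov's theorem [T] and the Bass–Guivarc'h formula, a connected locally finite vertex-transitive graph of at most polynomial growth has growth $\Theta(r^d)$ for an integer $d$; see also [IS]. For $\Gamma$ we must have $d=1$.

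Thus $X$ has linear growth. Infinitely many of its spheres have bounded size, so $X$ is narrow. Proposition 3.2 finishes the proof. ∎

## 7. Periodicity: proof of Theorem C

This is a pumping argument, in the spirit of the end types of Muller and Schupp [MS]. We delete the part of $X$ between two similar cuts and show that the resulting $G$-set is isomorphic to $X$.

Fix a finite presentation of $G$ on $S$ whose set of relators is closed under cyclic permutation. Let $\ell$ bound the lengths of the relators.

**Step 1: two cuts of the same type.** Let $C$ be a narrowness constant for $A$. For large $r$, the set $A^c\cup X_r$ is connected and contains loops at $o$ representing generators of $H$. Choose a finite $F$ with $A\cap X_r\subseteq F\subseteq A$ and $|\partial F|\le C$, and take the component of $o$ in $A^c\cup F$.

Letting $r$ grow, we obtain connected sets $U_1\Subset U_2\Subset\cdots$. Each contains $A^c$ and the chosen loops, meets $A$ in a finite set, and satisfies $|\partial U_i|\le2C$.

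Number the arcs of $\partial U_i$. The *type* of $U_i$ consists of:

- the list of labels of these arcs;
- the set of triples $(j,v,k)$, where $v$ is a word of length at most $\ell$, such that the path labelled $v$ from the head of arc $j$ stays outside $U_i$ and ends at the head of arc $k$.

There are finitely many types. So two of the sets, say $U\Subset U'$, have the same type. Write their boundary arcs as $(x_j,s_j)$ and $(x'_j,s_j)$. Put $B=X\setminus U$ and $B'=X\setminus U'$.

**Step 2: surgery.** Form $X'=U\sqcup B'$, keeping the arcs inside each part. For each $j$, join $x_j$ to $x'_js_j$ by an arc labelled $s_j$, and add the reverse arc labelled $s_j^{-1}$. The result is an infinite connected Schreier graph of the free group.

We check that every relator labels a closed path in $X'$. This is clear for paths that stay in $B'$. Otherwise, after a cyclic permutation, we may assume the path starts in $U$.

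The path in $X$ with the same start and label is closed. It consists of segments in $U$ and excursions outside $U$. Each excursion leaves by some arc $j$, reads a word $v$ in $B$, and returns along the reverse of some arc $k$. Since the types agree, the same excursion can be read in $X'$ with the same endpoints in $U$. So the path in $X'$ is closed too.

Thus $X'$ is a transitive $G$-set in which $H$ fixes $o$. There is therefore a cover $\pi:X\to X'$ with $\pi(o)=o$. It is the identity on the connected set $U$.

**Step 3: $\pi$ is bijective.** The set $B$ is narrow and $\pi$ is injective on $U$. By Lemma 2.3, $\pi$ has finite degree $q$.

Suppose $q>1$. Then every fibre meets $B$, so $X'=\pi(B)$ is narrow. Hence $X$ is narrow, and $\kappa(X)=q\kappa(X')$ by Lemma 3.1(3). But $X'$ is obtained from $X$ by deleting finitely many vertices and changing finitely many arcs. Finite sets containing all the affected vertices correspond in the two graphs and have the same boundaries. So $\kappa(X)=\kappa(X')$, a contradiction.

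**Step 4: periodicity.** The map $\pi$ now restricts to an isomorphism of induced labelled graphs $\tau:B\to B'$, where $B'\Subset B$. By induction, $\tau^{n+1}B\Subset\tau^nB$. So $\tau^nB$ is at distance greater than $n$ from $U$. With $D=B\setminus B'$, which is finite, we get
$$B=\bigsqcup_{n\ge0}\tau^nD.$$
Identify $\tau^n(d)$ with $(d,n)$.

For $n\ge|g|$, a shortest word for $g$ read from $\tau^n(d)$ stays in $B$. Hence $\tau^{n+1}(d)g=\tau(\tau^n(d)g)$. This gives the formula in the theorem. The maps $\sigma_g$ define an action of $G$ on $D$, so they are permutations.

If $X$ is narrow, take $A=X$. Then $U$ is finite and $|X_r|\le|U|+r|D|$. Attach the points of $U$ to the beginning of one ray. The kernel of the action on $D$ then acts on $X$ by permutations that are eventually translations on each ray. ∎

## 8. Sharpness: proof of Theorem D

The construction extends the Houghton group examples of [A, §6].

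Let $V$ be the $\mathbb F_2$-vector space with basis $e_1,e_2,\dots$. Choose integers $3\le R_1<R_2<\cdots$ such that $\psi(r)\ge3\cdot2^k$ for all $r\ge R_k$. Define $\gamma:\mathbb Z\to V$ by $\gamma(R_k)=e_k$, and $\gamma=0$ elsewhere.

Let $X=\mathbb Z\times V$, with permutations of $\mathbb Z$ acting on the first coordinate. Let $G$ be generated by

- the shift $a:n\mapsto n+1$;
- the transposition $b=(1\ 2)$;
- the map $c:(n,v)\mapsto(n,v+\gamma(n))$.

The action is transitive. Let $H$ be the stabiliser of $o=(0,0)$.

**$H$ is finitely generated.** For $J\subseteq\mathbb Z$, let $\Phi(J)$ be the group of maps
$$(n,v)\mapsto(n\sigma,\ v+f(n)),$$
where the permutation $\sigma$ and the function $f:\mathbb Z\to V$ have finite support contained in $J$, and $\sum_nf(n)=0$. The elements $a,b,c$ normalise $\Phi(\mathbb Z)$. For $c$, this holds because $n\mapsto\gamma(n)+\gamma(n\sigma)$ has finite support and sum zero.

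Let $a'$ fix $0$ and shift $\mathbb Z\setminus\{0\}$ one step in its natural order. It differs from $a$ by a transposition. Since $\langle a,b\rangle$ contains all finitely supported permutations of $\mathbb Z$, we have $a'\in G$. Put $H'=\langle a',b,c\rangle\le H$.

The group $H'$ contains all finitely supported permutations of $\mathbb Z\setminus\{0\}$. The commutator of $c$ with $(1\ R_k)$ adds $e_k$ at positions $1$ and $R_k$, and does nothing else. Conjugating these commutators shows that $\Phi(\mathbb Z\setminus\{0\})\le H'$. In the same way, $\Phi(\mathbb Z)\le G$.

Thus $G=\Phi(\mathbb Z)H'$. Since $H\cap\Phi(\mathbb Z)=\Phi(\mathbb Z\setminus\{0\})$, it follows that $H=H'$.

**Growth, width and ends.** Let $R_k\le r<R_{k+1}$. The ball $X_r$ lies in
$$F=\{-r,\dots,r\}\times\langle e_1,\dots,e_k\rangle.$$
We have $|F|=(2r+1)2^k\le r\psi(r)$ and $|\partial F|=2^{k+1}\le\psi(r)$. The sets $\{n<0\}\times\{v\}$, for $v\in V$, are infinite, pairwise disjoint and have finite boundary. So $X$ has infinitely many ends.

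**Double cosets and packing.** Translations by $V$ commute with $G$, so $H$ fixes every point $(0,v)$. Thus $H$ has infinitely many double cosets.

On the other hand, $G$ can move any ordered pair of distinct points of $\mathbb Z\times\{0\}$ to $(o,oa)$. So $a^n\in HaH$ for every $n\ne0$. The distinct cosets $a^nH$, for $n\in\mathbb Z$, are therefore pairwise at distance at most $1$, and $H$ does not have bounded packing. ∎

## References

- [A] P. Azuelos, *On subgroups with narrow Schreier graphs*, Bull. London Math. Soc. 56 (2024), 3652–3668; arXiv:2402.19000.
- [BDPR] C. Bodart, D. D'Angeli, D. Perego, E. Rodaro, *A graph-theoretical characterisation of subgroups of Thompson's group V*, arXiv:2608.02111.
- [BPP] L. Brailovsky, D. Pasechnik, C. Praeger, *Subsets close to invariant subsets for group actions*, Proc. Amer. Math. Soc. 123 (1995).
- [C] Y. Cornulier, *Group actions with commensurated subsets, wallings and cubings*, arXiv:1302.5982.
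- [CS] P.-E. Caprace, M. Sageev, *Rank rigidity for CAT(0) cube complexes*, Geom. Funct. Anal. 21 (2011).
- [H] C. H. Houghton, *Ends of locally compact groups and their coset spaces*, J. Austral. Math. Soc. 17 (1974).
- [HW] G. C. Hruska, D. Wise, *Packing subgroups in relatively hyperbolic groups*, Geom. Topol. 13 (2009).
- [IS] W. Imrich, N. Seifter, *A survey on graphs with polynomial growth*, Discrete Math. 95 (1991).
- [KR] P. Kropholler, M. Roller, *Relative ends and duality groups*, J. Pure Appl. Algebra 61 (1989).
- [MNZ] N. Matte Bon, V. Nekrashevych, T. Zheng, *Commensurating actions and self-similar groups*, arXiv:2607.13776.
- [MS] D. Muller, P. Schupp, *The theory of ends, pushdown automata, and second-order logic*, Theoret. Comput. Sci. 37 (1985).
- [S] M. Sageev, *Codimension-1 subgroups and splittings of groups*, J. Algebra 189 (1997).
- [T] V. I. Trofimov, *Graphs with polynomial growth*, Math. USSR-Sb. 51 (1985).
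- [Y] W.-Y. Yang, *Separable subgroups have bounded packing*, Proc. Amer. Math. Soc. 139 (2011).
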